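\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\bar{\varepsilon}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Fast solitary waves in lattices of infinite range]
{Asymptotic stability of fast solitary waves in lattices with forces of infinite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast solitary waves of FPUT lattices with forces of infinite range are shown to exist, to be unique under a bound on their kinetic energy, and to be orbitally and asymptotically stable in the energy space. The result covers the power law potential $s^{-\alpha}$ for every $\alpha>1$ and the Lennard-Jones chain with all pair interactions. For convex potentials, we also prove that a sufficiently hard impact on any state of finite energy produces exactly one fast solitary wave.

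Exponentially weighted spaces, on which the stability theory of nearest neighbor lattices rests, are not preserved by these equations. We study instead the return map between consecutive collisions, and show that an algebraically weighted energy of the perturbation is a Lyapunov function for it.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
This paper concerns solitary waves in a chain of particles each of which interacts with all the others:
\begin{equation}
\label{eq:chain}
\ddot x_j=\sum_{m\ge1}\bigl\{\Phi_m'(x_{j+m}-x_j)-\Phi_m'(x_j-x_{j-m})\bigr\},
\qquad j\in\Z .
\end{equation}
Here $x_j<x_{j+1}$ are the positions, and the state of rest is $x_j=j$. The main examples are the power law lattice $\Phi_m(s)=s^{-\alpha}$ and the Lennard-Jones chain $\Phi_m(s)=As^{-12}-Bs^{-6}$. We assume that $\Phi_m\in C^3(0,\infty)$ and the following.
\begin{itemize}
\item[(H1)] There is $\alpha>1$ such that $m^{\alpha+2}\Phi_m''(ms)$ and $m^{\alpha+3}\Phi_m'''(ms)$ are bounded uniformly in $m\ge1$ and in $s$ in compact subsets of $(0,\infty)$.
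\item[(H2)] $\Phi_1(s)\to\infty$ as $s\downarrow0$, and there is $\gamma>0$ such that for small $s$,
$$\gamma\Phi_1(s)\le -s\Phi_1'(s)\le\gamma^{-1}\Phi_1(s),\qquad s^2|\Phi_1''(s)|\le\gamma^{-1}\Phi_1(s).$$
\item[(H3)] $\Phi_1''(1)>\sum_{m\ge2}m^2\max\{-\Phi_m''(m),0\}$.
\end{itemize}
\begin{remark}
The power law satisfies (H1)--(H3) for every $\alpha>1$. For $\alpha\le1$ its sound speed $(\sum m^2\Phi_m''(m))^{1/2}$ is infinite, so that no wave is supersonic. The Lennard-Jones chain satisfies (H1)--(H3) if $26A>7B\sum m^{-6}>0$. This includes the stress-free chain, for which $2A\sum m^{-12}=B\sum m^{-6}$, and every compressed chain.
\end{remark}

Let $r_j=x_{j+1}-x_j-1$, $p_j=\dot x_j$, $u=(r,p)$ and
$$V_m(s)=\Phi_m(m+s)-\Phi_m(m)-\Phi_m'(m)s.$$
The letter $I$ always denotes a finite interval $[k,l)$ of integers, $|I|=l-k\ge1$, and $f(I)=\sum_{i\in I}f_i$. Then \eqref{eq:chain} reads
\begin{equation}
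\label{eq:u}
\dot u=F(u),\qquad F(u)_j=(p_{j+1}-p_j,\;T_j-T_{j-1}),\qquad
T_j=\sum_{I\ni j}V_{|I|}'(r(I)).
\end{equation}
By (H1), $F$ is of class $C^1$ on the open set $\{u\in l^2: r_j>-1\text{ for all }j\}$, and the flow conserves
$$H(u)=\frac12\sum_jp_j^2+\sum_IV_{|I|}(r(I)).$$
A \emph{solitary wave} of speed $c$ is a nonzero solution $u\in C^1(\R;l^2)$ of the form $u_j(t)=U(j-ct)$. We write $U=(R,P)$.

For nearest neighbor forces, Friesecke and Pego \cite{FP} proved asymptotic stability of near-sonic waves in exponentially weighted spaces. Mizumachi \cite{Mi} extended this to the energy space, and treated the Toda solitons as well. Fast waves for singular potentials, which resemble a sequence of hard sphere collisions, were studied by Friesecke and Matthies \cite{FM} and Treschev \cite{Tr}. Their stability was proved by Herrmann and Matthies \cite{HM}, who verified the spectral condition of Friesecke and Pego.

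For forces of longer range, existence is by now well studied. Small waves were constructed by Herrmann and Mikikits-Leitner \cite{HML} for finite range, and by Ingimarson and Pego \cite{IP2} and Akpan and Wright \cite{AW} for infinite range. Explicit waves for the power law with $\alpha=2$ were found in \cite{IP1}. Recently Herrmann, Matthies and Meyer \cite{HMM} obtained waves of any size by constrained maximization for a class of convex potentials which contains the power laws with $\alpha>3/2$, and they identified the high energy limit for these power laws. The stability problem is explicitly left open in \cite{HML}, and we know of no published nonlinear stability theorem for forces of infinite range. The method of \cite{FP,Mi,HM} does not apply to algebraically decaying forces, because a localized disturbance acquires algebraic tails at once.

Our aim is to settle existence, uniqueness and stability for fast waves.
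\begin{theorem}
\label{thm:1}
Suppose (H1)--(H3). There exist positive numbers $c_*$, $\eta$ and $C$ with the following property. For every $c>c_*$, there is a solitary wave $U_c$ of speed $c$ which satisfies
\begin{equation}
\label{eq:class}
\|P\|_{L^2(\R)}^2\le(1+\eta)c^2
\end{equation}
and $|U_c(x)|\le C|x|^{-\alpha}$ for $|x|\ge3$. Every solitary wave of speed $c$ satisfying \eqref{eq:class} is a translate of $U_c$.
\end{theorem}
\begin{theorem}
\label{thm:2}
Suppose (H1)--(H3). There is $c_0\in(0,c_*)$ such that for every $c>c_*$ there exist $\delta>0$ and $C>0$ with the following property. If $\xi_0\in\R$ and
$\delta_0:=\|u(0)-U_c(\cdot-\xi_0)\|_{l^2}<\delta$, then the solution of \eqref{eq:u} exists for all $t\ge0$, and there are $c_+>c_*$ and a Lipschitz function $\xi(t)$ such that
\begin{gather}
\label{eq:orb}
\sup_{t\ge0}\inf_{\xi'\in\R}\|u(t)-U_c(\cdot-\xi')\|_{l^2}+|c_+-c|\le C\delta_0,\\
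\label{eq:asym}
\lim_{t\to\infty}\|u(t)-U_{c_+}(\cdot-\xi(t))\|_{l^2(j\ge c_0t)}=0,\qquad
\lim_{t\to\infty}\dot\xi(t)=c_+.
\end{gather}
\end{theorem}
\begin{remark}
Since $\|P\|_{L^2}^2/2$ is the time average of the kinetic energy, \eqref{eq:class} allows the wave slightly more kinetic energy than one particle of velocity $c$. No sign or symmetry is assumed. The power law waves of \cite{HMM} satisfy $\|P\|_{L^2}<c$, and their speed tends to infinity in the high energy limit. Near that limit they are therefore translates of $U_c$, and they are stable.
\end{remark}
\begin{remark}
For nearest neighbor forces, \cite{HM} assumes that $\Phi_1$ has a singularity $s^{-m}$ with relative error $O(s^k)$ and $\min\{m,k\}>1$, and asks what happens if $m\le1$ or $k\le1$. Condition (H2) admits all $m,k>0$.
\end{remark}

For convex potentials the perturbation need not be small.
\begin{theorem}
\label{thm:3}
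Suppose (H1), (H2), $\Phi_1''>0$ and $\Phi_m''\ge0$ for $m\ge2$. For every $M_0>0$ there exist $v_*$, $c_0$ and $C$ with the following property. Let $u^0\in l^2$ satisfy $H(u^0)\le M_0$, and let $u(0)$ be obtained from $u^0$ by replacing $p_0$ with a number $v\ge v_*$. Then \eqref{eq:asym} holds for some $c_+>\max\{c_*,c_0\}$ and $\xi(t)$, and
$$0\le H(u(0))-H(U_{c_+})\le C.$$
Moreover $c_+/v\to1$ as $v\to\infty$, uniformly in $u^0$.
\end{theorem}
All three theorems concern large speeds. We obtain nothing for moderate speeds, and we do not claim that $c_0$ can be taken close to the sound speed.

Let us explain the proof. In a hard collision two particles nearly exchange their velocities. After relabeling, we thus see one fast particle crossing a chain of slow ones, and we choose coordinates in which this crossing is regular. The return map from one collision to the next is then close to a shift. A contraction argument gives a state that is reproduced up to a transfer of momentum between two particles, and conservation of energy forces this transfer to vanish. This yields the solitary waves.

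For stability we borrow from Mizumachi \cite{Mi} the idea of regarding the perturbation as a solution of the \emph{nonlinear} lattice equation up to a localized error. We also use his virial lemma for the lattice energy, which goes back to the monotonicity formulas of Martel and Merle \cite{MM}, and which we prove here for algebraic weights and infinite range. For fast waves the gain in the virial lemma dominates the localized error, so that no spectral analysis is needed. As in \cite{FP}, conservation of energy controls the speed.

In Section \ref{sec:2} we prove the virial lemma and construct the return map. In Section \ref{sec:3} we find its fixed points, show that they attract, and prove Theorem \ref{thm:1}. Theorems \ref{thm:2} and \ref{thm:3} are deduced in Section \ref{sec:4}.

We put $\la i\ra=1+|i|$, $\omega_i=\la i\ra^{-\alpha}$ and $(Sf)_i=f_{i+1}$, and use the norms
$$\|f\|_X=\sup_i\frac{|f_i|}{\omega_i},\qquad
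\|f\|_W^2=\sum_i\omega_i|f_i|^2,\qquad
\|f\|_{W^*}^2=\sum_i\frac{|f_i|^2}{\omega_i}.$$
Since $\alpha>1$, we have $X\subset W^*\subset l^1\subset l^2\subset l^\infty\subset W$. Constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ depend only on the potentials and on the data $J$, $M$, $b$ fixed in Section \ref{sec:2}, unless stated otherwise.

\section{Preliminaries}
\label{sec:2}
Let $J\subset(-1,\infty)$ be a compact interval with $0$ in its interior, and let $l^2_J$ be the set of $y=(\rho,\pi)\in l^2$ with $\rho_i\in J$ for all $i$. Put
\begin{gather*}
\mu=\min_JV_1'',\qquad \kappa_m=\max_{s\in J}\max\{-V_m''(ms),0\},\qquad
\kappa=\sum_{m\ge2}m^2\kappa_m,\\
V_*(s)=V_1(s)-\tfrac12\kappa s^2,\qquad M_J=\min_{\pd J}V_*.
\end{gather*}
We call $(J,M)$ \emph{admissible} if $\kappa<\mu$ and $0<M<M_J$. By (H1) and (H3), such pairs exist with $J$ short. We fix one. For $s/m$ in a compact subset of $(-1,\infty)$, (H1) gives
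\begin{equation}
\label{eq:V}
|V_m'(s)|\lesssim m^{-\alpha-2}|s|,\qquad |V_m''(s)|\lesssim m^{-\alpha-2},\qquad |V_m'''(s)|\lesssim m^{-\alpha-3}.
\end{equation}

\begin{lemma}
\label{lem:sums}
\begin{itemize}
\item[(i)] If $y,\tilde y\in l^2_J$ and $Y$ is one of $l^2$, $l^\infty$, $X$, $W$, then
$$\|F(y)-F(\tilde y)\|_Y+\|T(y)-T(\tilde y)\|_Y\lesssim\|y-\tilde y\|_Y.$$
\item[(ii)] For all sequences $f$ and $g$,
$$\sum_{I=[k,l)}|I|^{-\alpha-2}\,\omega(I)\,|f|(I)
\Bigl(\frac{|g|(I)}{|I|}+|g_k|+|g_l|\Bigr)\lesssim\|f\|_W\|g\|_W.$$
\item[(iii)] If $y$, $z$, $y+z\in l^2_J$, then
\begin{align*}
\|F(y+z)-F(y)-F(z)\|_{W^*}&\lesssim\|y\|_X\|z\|_W,\\
|H(y+z)-H(y)-H(z)|&\lesssim\|y\|_X\sum_i\omega_i|z_i|.
\end{align*}
\item[(iv)] The sequence $\Lambda_i(f)=\sum_k(\la i\ra+\la k\ra)^{-\alpha-1}|f_k|$ satisfies
$$\Lambda_i(f)\lesssim\omega_i\|f\|_{l^\infty},\qquad
\Lambda_i(f)\lesssim\la i\ra^{-\alpha-1}\|f\|_X,\qquad
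\|\Lambda(f)\|_{W^*}\lesssim\|f\|_W.$$
\end{itemize}
\end{lemma}
\begin{proof}
We have
\begin{equation}
\label{eq:ker}
\sum_{I\ni i,k}|I|^{-\alpha-2}\lesssim\omega_{i-k},\qquad \omega*\omega\lesssim\omega.
\end{equation}
Convolution with $\omega$ is therefore bounded on each $Y$. For $Y=W$, use $(\omega*|f|)^2\lesssim\omega*|f|^2$. Since $|T(y)-T(\tilde y)|\lesssim\omega*|y-\tilde y|$ by \eqref{eq:V}, we obtain (i).

By \eqref{eq:ker} and $|f|(I)^2\le|I|\sum_{k\in I}|f_k|^2$,
$$\sum_I|I|^{-\alpha-3}\omega(I)|f|(I)^2\lesssim\sum_k(\omega*\omega)_k|f_k|^2\lesssim\|f\|_W^2.$$
The sum of $|I|^{-\alpha-1}\omega(I)$ over all intervals with a given endpoint $k$ is also $O((\omega*\omega)_k)$. Hence (ii) follows from the Cauchy--Schwarz inequality.

The $i$-th entry of $T(y+z)-T(y)-T(z)$ is at most a constant times $\sum_{I\ni i}|I|^{-\alpha-3}|y|(I)|z|(I)$. Pairing with an element of $W$ and using (ii), we get the first part of (iii). The second part follows from \eqref{eq:ker} and
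$|V_m(s+s')-V_m(s)-V_m(s')|\lesssim m^{-\alpha-2}|ss'|$.

The first two bounds in (iv) are immediate. The third is Hilbert's inequality, because
$(\la i\ra\la k\ra)^{\alpha/2}(\la i\ra+\la k\ra)^{-\alpha-1}\le(\la i\ra+\la k\ra)^{-1}$.
\end{proof}

For $A\ge1$, let $\Omega(x)=(1+|x|/A)^{-\alpha}$ and $\Theta(x)=\int_{-\infty}^x\Omega$. For $L\in\R$ and $z=(\rho,\pi)\in l^2_J$, put $\theta_i=\Theta(i-L)$ and
$$E_L(z)=\frac12\sum_i\theta_i\pi_i^2+\sum_I\frac{\theta(I)}{|I|}V_{|I|}(\rho(I)),\qquad
\|z\|_{W,L}^2=\sum_i\la i-L\ra^{-\alpha}|z_i|^2.$$
Note that $E_L(Sz)=E_{L+1}(z)$. The following is our version of the virial lemma of \cite{Mi}.

\begin{lemma}
\label{lem:virial}
One can fix $A$ and positive constants $C_1$, $C_2$ so that for all $z\in l^2_J$ and $L\in\R$,
\begin{gather}
\label{eq:vir}
\pd_LE_L(z)\le-C_1\|z\|_{W,L}^2,\qquad |\la E_L'(z),F(z)\ra|\le C_2\|z\|_{W,L}^2,\\
\label{eq:coer}
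\sum_i\theta_i|z_i|^2\lesssim E_L(z)\lesssim\|z\|_{l^2}^2,\qquad
\sum_i\Bigl(\frac{\pi_i^2}2+V_*(\rho_i)\Bigr)\le H(z)\approx\|z\|_{l^2}^2,\\
\label{eq:grad}
\|E_L'(z)\|_W+\|H'(z)\|_W\lesssim\|z\|_W.
\end{gather}
Moreover, $E_L(z)\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
We have $V_1(\rho_k)\ge\mu\rho_k^2/2$, and $V_m(\rho(I))\ge-\frac12m\kappa_m\sum_{k\in I}\rho_k^2$ if $|I|=m\ge2$. This gives the lower bounds for $H$, and also
$$-2\pd_LE_L(z)\ge\sum_k\Omega(k-L)\pi_k^2+
\sum_k\Bigl\{\mu\,\Omega(k-L)-\sum_dK_d\,\Omega(k-L-d)\Bigr\}\rho_k^2,$$
where $K_d=\sum_{m\ge2}\kappa_m\max\{m-|d|,0\}$. Here $\sum_dK_d=\kappa$ and $K_d\lesssim\omega_d$.

Let $\delta>0$. If $|d|\le\delta A$, then $\Omega(x-d)\le(1+\delta)^\alpha\Omega(x)$. If $|d|>\delta A$, then $K_d\le C_\delta A^{-\alpha}\Omega(d)$. Since $\sum_d\Omega(d)\Omega(x-d)\le CA\,\Omega(x)$ with $C$ independent of $A$,
$$\sum_dK_d\,\Omega(x-d)\le\bigl\{(1+\delta)^\alpha\kappa+C_\delta'A^{1-\alpha}\bigr\}\Omega(x).$$
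We choose $\delta$ and then $A$ so that the factor in braces is less than $\mu$. This proves the first inequality in \eqref{eq:vir}. The upper bounds in \eqref{eq:coer} and the bound \eqref{eq:grad} follow from \eqref{eq:V} and \eqref{eq:ker}. By dominated convergence, $E_L(z)\to0$ as $L\to\infty$. Integrating $\pd_LE_L$ from $L$ to $\infty$ then gives the lower bound for $E_L$.

Finally, with $\bar\theta_I=\theta(I)/|I|$, summation by parts yields
$$\la E_L'(z),F(z)\ra=\sum_{I=[k,l)}V_{|I|}'(\rho(I))
\bigl\{(\theta_k-\bar\theta_I)\pi_k+(\bar\theta_I-\theta_l)\pi_l\bigr\}.$$
Both differences are bounded by $\theta_l-\theta_k\lesssim\sum_{i\in I}\la i-L\ra^{-\alpha}$. A translate of Lemma \ref{lem:sums} (ii) gives the second inequality in \eqref{eq:vir}.
\end{proof}

Put $M_1=(M+M_J)/2$ and $\cK=\{y\in l^2_J:H(y)\le M_1\}$. By \eqref{eq:coer}, $\cK$ is bounded in $l^2$, and the entries $\rho_i$ of its elements lie in a compact subset of the interior of $J$. Hence there is $\delta_1>0$ such that every $y\in l^2$ within $l^\infty$-distance $2\delta_1$ of $\cK$ belongs to $l^2_J$.

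\medskip
Next, we introduce coordinates for a collision of the particles $0$ and $1$. Fix $b>0$ so small that $3b<1+\min J$, and that $\Phi_1>0$ and the inequalities in (H2) hold on $(0,b]$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(0,b/4]$ and to $0$ on $[b/2,\infty)$. Then $\Psi=\chi\Phi_1$ is nonnegative and nonincreasing, and
$$-D\Psi'(D)\ge\gamma\Psi(D),\qquad D|\Psi'(D)|+D^2|\Psi''(D)|\lesssim\Psi(D)+1.$$
With $D=x_1-x_0$, define
\begin{gather*}
w=(\dot D^2+4\Psi(D))^{1/2},\qquad \nu=\dot D/w,\qquad \zeta=\nu D,\\
q=4\Psi(D)/w^2=1-\nu^2,\qquad Q=1-q-2D\Psi'(D)/w^2.
\end{gather*}
For $w\ge1$ and $q\le1$ we have $\min\{1,\gamma/2\}\le Q\lesssim1$. For fixed $w$, the function $D\mapsto D^2(1-q)$ has derivative $2DQ$, so it increases from $0$ to $\infty$ on the half line where $q\le1$. The relation $\zeta^2=D^2(1-q)$ thus determines $D$ as a $C^2$-function of $(\zeta,w)$, and $(\zeta,w)$ may replace $(D,\dot D)$.

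We have $D\ge|\zeta|$, with equality if $|\zeta|\ge b/2$, and $D\le b$ if $|\zeta|\le b$. At fixed $\zeta$,
$$w\pd_wD=-Dq/Q,\qquad w\pd_w\nu=\nu q/Q,\qquad w\pd_wq=-2\nu^2q/Q.$$
These formulas and the bounds on $\Psi$ show that for $|\zeta|\le b$,
\begin{equation}
\label{eq:two}
|Q-1|+w\bigl(|\pd_wD|+|\pd_w\nu|+|\pd_wq|+|\pd_wQ|\bigr)\lesssim q+w^{-2}.
\end{equation}

We replace the colliding pair by a slow particle with position $s_0$ and velocity variable $\pi_0$, and a fast particle with velocity variable $v$:
$$s_0=\tfrac12(x_0+x_1-\zeta),\qquad \pi_0=\tfrac12(p_0+p_1-w),\qquad v=\pi_0+w.$$
Let $(s_i,\pi_i)=(x_i,p_i)$ for $i<0$ and $(s_i,\pi_i)=(x_{i+1},p_{i+1})$ for $i>0$. Let $\rho_i=s_{i+1}-s_i-1$ and $y=(\rho,\pi)$. As the independent variable we take $\sigma\in[-b,1-b]$, defined by
$$\zeta=\sigma+\lambda(\sigma)\rho_0,\qquad \lambda(\sigma)=\frac{\max\{\sigma-b,0\}}{1-2b}.$$
The state $u$ with coordinates $(\sigma,v,y)$ is given by
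\begin{equation}
\label{eq:chart}
\begin{aligned}
r&=\bigl(\dots,\rho_{-2},\ \rho_{-1}+\tfrac{\zeta-D}2,\ D-1,\ \rho_0-\tfrac{\zeta+D}2,\ \rho_1,\dots\bigr),\\
p&=\bigl(\dots,\pi_{-1},\ \pi_0+\tfrac{1-\nu}2w,\ \pi_0+\tfrac{1+\nu}2w,\ \pi_1,\dots\bigr),
\end{aligned}
\end{equation}
where $r_0=D-1$ and the two middle entries of $p$ are $p_0$ and $p_1$. For $y\in l^2_J$, all gaps except $D$ are at least $b$.

We note two consequences of \eqref{eq:chart}. First, $(1-b,v,y)$ is the state $(-b,v,Sy)$ shifted by one site. Second, suppose that a particle of large velocity $v$ is at distance at least $b$ from both neighbors, and that the chain left after deleting it belongs to $l^2_J$. Up to a shift, such a state has coordinates $(\sigma,v,y)$ with $\sigma\ge b$, where $y$ is the remaining chain.

Write the forces as $\dot p_0=\Psi'(D)+f_0$, $\dot p_1=-\Psi'(D)+f_1$ and $\dot p_j=f_j$ for $j\ne0,1$, and let $g=f_1-f_0$. Then $\ddot D=-2\Psi'(D)+g$, and therefore
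\begin{gather*}
\dot w=\nu g,\qquad \dot\zeta=wQ+Dqg/w,\qquad \dot s_0=\pi_0+\tfrac12(w-\dot\zeta),\\
\dot\pi_0=\tfrac12(f_0+f_1-\nu g),\qquad \dot v=\tfrac12(f_0+f_1+\nu g).
\end{gather*}
The function $a=dt/d\sigma$ equals
\begin{equation}
\label{eq:a}
a=\frac1{wQ+Dqg/w}\quad(\sigma<b),\qquad
a=\frac{1+\rho_0/(1-2b)}{w-\lambda(\pi_1-\pi_0)}\quad(\sigma>b).
\end{equation}
Thus \eqref{eq:u} becomes
\begin{equation}
\label{eq:sys}
\frac{dy}{d\sigma}=aF(y)+G,\qquad \frac{dv}{d\sigma}=h:=\frac a2(f_0+f_1+\nu g).
\end{equation}
Here $G=(G^\rho,G^\pi)$ and $G^\pi_i=a(\dot\pi_i-T_i(y)+T_{i-1}(y))$. The only nonzero entries of $G^\rho$ are $G^\rho_{-1}=-G^\rho_0=\beta$, where $\beta=(aw-1)/2$ for $\sigma<b$ and $\beta=0$ for $\sigma>b$. The forces telescope both in the original chain and in the slow chain, so that
\begin{equation}
\label{eq:mom}
h+\sum_iG_i^\pi=0.
\end{equation}

Let $v_\circ$ be a large reference speed, and put
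$$\ep(\sigma)=\frac1{v_\circ}+\min\Bigl\{1,\frac{\Psi(|\sigma|)}{v_\circ^2}\Bigr\},\qquad
\be=\int_{-b}^{1-b}\ep(\sigma)\,d\sigma.$$
By dominated convergence, $\be\to0$ as $v_\circ\to\infty$. We work in the convex set
$$\cU=\Bigl\{(v,y):\ |v-v_\circ|\le2,\ y\in l^2_J,\ \|y\|_{l^\infty}\le2\delta_1+\sup_{\cK}\|\cdot\|_{l^\infty}\Bigr\}.$$
Given two points $(v,y)$ and $(\tilde v,\tilde y)$ of $\cU$, the prefix $\delta$ denotes the difference of a quantity at these points for the same $\sigma$. We put $\Delta_Y=|\delta v|/v_\circ+\|\delta y\|_Y$.

\begin{lemma}
\label{lem:field}
For large $v_\circ$, the following estimates hold on $\cU$:
\begin{gather}
\label{eq:ah}
a\approx v_\circ^{-1},\qquad |h|\lesssim v_\circ^{-1},\qquad |\delta a|+|\delta h|\lesssim v_\circ^{-1}\Delta_W,\\
\label{eq:G}
\|G\|_X\lesssim\ep(\sigma),\qquad \|\delta G\|_{W^*}\lesssim\ep(\sigma)\Delta_W.
\end{gather}
If moreover $\|y\|_X+\|\tilde y\|_X\lesssim1$, then
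\begin{equation}
\label{eq:GX}
|G_i|\lesssim\ep(\sigma)\la i\ra^{-\alpha-1},\qquad
|\delta G_i|\lesssim\ep(\sigma)\la i\ra^{-\alpha-1}\Delta_X.
\end{equation}
For fixed $\sigma$, the three middle entries of $r$ and the two middle entries of $p$ in \eqref{eq:chart} change by $O(|\delta v|+\|\delta y\|_W)$.
\end{lemma}
\begin{proof}
For $\sigma<b$ we have $\zeta=\sigma$, $q\lesssim\ep(\sigma)$ and $|\delta w|/w\lesssim\Delta_W$. By \eqref{eq:two}, the quantities $D$, $\nu$, $q$ and $Q$ change by $O(\ep(\sigma)\Delta_W)$. For $\sigma>b$ we have $D=\sigma+\lambda\rho_0$, $\nu=Q=1$ and $q=0$. Hence $r_{-1}$, $r_0$ and $r_1$ change by $O(\Delta_W)$, and $\nu w$ changes by $O(|\delta w|)$. This proves the last assertion.

If $|I|\ge2$, then $r(I)/|I|$ lies in a fixed compact subset of $(-1,\infty)$, since only one gap can be less than $b$. The same holds for $I=\{j\}$ with $j\ne0$. The bond $I=\{0\}$ enters $f_0$ and $f_1$ only through $V_1'(D-1)-\Psi'(D)$, which is smooth up to $D=0$.

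For $i\ne0$, the bonds of length $m<|i|$ attached to the slow particle $i$ are the same in both chains. So are all its bonds that point away from the colliding pair. These cancel in $G_i^\pi$. For each $m\ge\max\{|i|,1\}$ there remain a bounded number of terms, which depend only on $r_{-1},r_0,r_1$ and on $\rho_k$ with $|k|\le m$. By \eqref{eq:V},
\begin{align*}
|G_i^\pi/a|&\lesssim\sum_{m\ge\max\{|i|,1\}}m^{-\alpha-2}\Bigl(1+\sum_{|k|\le m}|\rho_k|\Bigr)
\lesssim\la i\ra^{-\alpha-1}+\Lambda_i(y),\\
|\delta(G_i^\pi/a)|&\lesssim\la i\ra^{-\alpha-1}\Delta_W+\Lambda_i(\delta y).
\end{align*}
The same bounds with $i=0$ hold for $G_0^\pi/a$, $f_0$ and $f_1$. In particular, $f_0$ and $f_1$ are $O(1)$ and change by $O(\Delta_W)$. Now \eqref{eq:a} gives \eqref{eq:ah}, and also $|\beta|\lesssim\ep(\sigma)$ and $|\delta\beta|\lesssim\ep(\sigma)\Delta_W$. Since $v_\circ^{-1}\le\ep(\sigma)$, Lemma \ref{lem:sums} (iv) yields \eqref{eq:G} and \eqref{eq:GX}.
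\end{proof}

\begin{lemma}
\label{lem:step}
Let $v_\circ$ be large and $\sigma_0\in[-b,1-b]$. Suppose that $|v(\sigma_0)-v_\circ|\le1$ and that $y(\sigma_0)\in l^2$ is within $l^\infty$-distance $\delta_1$ of $\cK$. Then the solution of \eqref{eq:sys} exists and stays in $\cU$ on $[\sigma_0,1-b]$, and
$$\|y(\sigma)-y(\sigma_0)\|_{l^\infty}+|H(y(\sigma))-H(y(\sigma_0))|\lesssim\be,\qquad
|v(\sigma)-v(\sigma_0)|\lesssim v_\circ^{-1}.$$
Also $\|y(\sigma)\|_X\lesssim\|y(\sigma_0)\|_X+\be$. Two such solutions satisfy
\begin{equation}
\label{eq:lip}
\|\delta y(\sigma)-\delta y(\sigma_0)\|_Y\lesssim\be\,\Delta_Y(\sigma_0),\qquad
|\delta v(\sigma)-\delta v(\sigma_0)|\lesssim v_\circ^{-1}\Delta_Y(\sigma_0)
\end{equation}
for $Y=W$, and also for $Y=X$ if their data are $O(1)$ in $X$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:sums} (i) and \ref{lem:field}, the vector field in \eqref{eq:sys} is locally Lipschitz in $(v,y)\in\R\times l^2$, and
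$$\|dy/d\sigma\|_Y\lesssim v_\circ^{-1}\|y\|_Y+\ep(\sigma)\quad\text{for $Y=l^\infty,l^2,X$}.$$
Also $|dH(y)/d\sigma|=|\la H'(y),G\ra|\lesssim\ep(\sigma)$. The first assertions follow by a continuity argument. For two solutions,
$$\frac{d}{d\sigma}\delta y=a\bigl(F(y)-F(\tilde y)\bigr)+\delta a\,F(\tilde y)+\delta G,$$
and the right hand side is $O(\ep(\sigma)\Delta_Y)$ in $Y$. Together with \eqref{eq:ah} and Gronwall's inequality, this gives \eqref{eq:lip}.
\end{proof}

We define the \emph{return map} by $\mathcal P(v,y)=(v(1-b),Sy(1-b))$, where $(v(\sigma),y(\sigma))$ solves \eqref{eq:sys} with data $(v,y)$ at $\sigma=-b$. It describes the solution of \eqref{eq:u} from one collision to the next, which takes the time $\tau(v,y)=\int_{-b}^{1-b}a\,d\sigma\approx v_\circ^{-1}$.

\section{Proof of Theorem \ref{thm:1}}
\label{sec:3}
We begin with the construction of the waves.
\begin{proposition}
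\label{prop:fix}
For every large $v$ there is $y_v\in X$ with $\mathcal P(v,y_v)=(v,y_v)$. Put $c(v)=1/\tau(v,y_v)$. If $v$ and $\tilde v$ lie in $[v_\circ-1,v_\circ+1]$, then
\begin{gather}
\label{eq:yv}
\|y_v\|_X\lesssim\be,\qquad \|y_v-y_{\tilde v}\|_X\lesssim\be\,|v-\tilde v|/v_\circ,\\
\label{eq:cv}
c(v)=(1+O(\be))v,\qquad c(v)-c(\tilde v)=(1+O(\be))(v-\tilde v).
\end{gather}
The solution of \eqref{eq:u} with initial state $(-b,v,y_v)$ is a solitary wave $U_{c(v)}$ of speed $c(v)$. It satisfies $\|P\|_{L^2}^2\le v^2+O(1)$, and $|U_{c(v)}(x)|\lesssim|x|^{-\alpha}$ for $|x|\ge3$.
\end{proposition}
\begin{proof}
Let $B$ be a closed ball about $0$ in $X$ of a fixed radius so small that $B\subset\cK$. For $y\in B$, solve \eqref{eq:sys} with data $(v,y)$ at $\sigma=-b$. Define $\Gamma(v,y)=(\Gamma^\rho,\Gamma^\pi)$ by
$$\Gamma^\rho_i=-\int\bigl(a\pi_{i+1}+\beta\mathbf 1_{\{i=-1\}}\bigr)d\sigma,\qquad
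\Gamma^\pi_i=\int\bigl(-aT_i+\Sigma_i\bigr)d\sigma,$$
where the integrals are over $[-b,1-b]$, and
$$\Sigma_i=\sum_{k>i}G_k^\pi\quad(i\ge0),\qquad \Sigma_i=-\sum_{k\le i}G_k^\pi\quad(i<0).$$
By \eqref{eq:GX}, $\|\Sigma\|_X\lesssim\ep(\sigma)$ and $\|\delta\Sigma\|_X\lesssim\ep(\sigma)\Delta_X$. Hence Lemmas \ref{lem:sums} (i), \ref{lem:field} and \ref{lem:step} give
$$\|\Gamma(v,y)\|_X\lesssim\be,\qquad
\|\Gamma(v,y)-\Gamma(\tilde v,\tilde y)\|_X\lesssim\be\Bigl(\frac{|v-\tilde v|}{v_\circ}+\|y-\tilde y\|_X\Bigr).$$
Thus $\Gamma(v,\cdot)$ has a unique fixed point $y_v=(\rho,\pi)$ in $B$, and \eqref{eq:yv} holds.

Let $\phi=\int h\,d\sigma=O(v_\circ^{-1})$. By \eqref{eq:sys} and \eqref{eq:mom}, the increment of $y_{i+1}(\sigma)$ over $[-b,1-b]$ equals $\Gamma_i-\Gamma_{i+1}$, with one exception: the increment of $\pi_0$ is $\Gamma^\pi_{-1}-\Gamma^\pi_0-\phi$. Therefore $\mathcal P(v,y_v)$ differs from $(v,y_v)$ only in that $v$ is replaced by $v+\phi$ and $\pi_{-1}$ by $\pi_{-1}-\phi$. The two states have the same potential energy, and conservation of $H(u)$ gives
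$$0=(v+\phi)^2+(\pi_{-1}-\phi)^2-v^2-\pi_{-1}^2=2\phi\,(v-\pi_{-1}+\phi).$$
The last factor is positive, so $\phi=0$ and $(v,y_v)$ is a fixed point of $\mathcal P$.

Along the corresponding solution, $\|y(\sigma)\|_X\lesssim\be$, and \eqref{eq:a} gives $aw=1+O(\ep(\sigma)+\be)$. For the solutions with parameters $v$ and $\tilde v$, \eqref{eq:lip}, \eqref{eq:yv} and the proof of Lemma \ref{lem:field} give
$$\delta w=(1+O(\be))(v-\tilde v),\qquad |\delta(aw)|\lesssim(\ep(\sigma)+\be)|v-\tilde v|/v_\circ.$$
Integrating $a=(aw)/w$ and its difference, we get $\tau=(1+O(\be))/v$ and $\delta\tau=-(1+O(\be))(v-\tilde v)/v^2$. This proves \eqref{eq:cv}.

The solution of \eqref{eq:u} satisfies $u_{j+1}(t+\tau)=u_j(t)$, so it is a solitary wave of speed $1/\tau$. Its decay follows from $\|y(\sigma)\|_X\lesssim\be$. By \eqref{eq:chart}, $p_0^2+p_1^2\le v(\sigma)^2+\pi_0^2$. Hence
$\|P\|_{L^2}^2=\tau^{-1}\int_0^\tau\sum_jp_j^2\,dt\le v^2+O(1)$.
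\end{proof}
By \eqref{eq:cv}, $c(v)$ is a homeomorphism between two half lines, so the notation $U_c$ is unambiguous. We now show that this family attracts all states with one fast particle.

\begin{proposition}
\label{prop:conv}
There exist $v_*$ and $c_0$ with the following property. Let $u(0)$ have coordinates $(\sigma_0,v_\circ,y)$, where $v_\circ\ge v_*$, $y\in l^2_J$ and $H(y)\le M$. Then $u(t)$ exists for all $t\ge0$, and \eqref{eq:asym} holds with $c_+=c(v_+)>c_0$ for some $v_+=v_\circ+O(v_\circ^{-1})$. Moreover,
$$0\le H(u(0))-H(U_{c_+})\le M_1.$$
If $\sigma_0=-b$ and $|v'-v_\circ|\le1$, then
\begin{equation}
\label{eq:orb2}
\sup_{t\ge0}\inf_{\xi'}\|u(t)-U_{c(v')}(\cdot-\xi')\|_{l^2}+|v_+-v'|
\lesssim\|y-y_{v_\circ}\|_{l^2}+|v_\circ-v'|.
\end{equation}
\end{proposition}
\begin{proof}
If $\sigma_0>-b$, we first follow the solution to $\sigma=1-b$ and renumber the particles. In either case we reach, at a time $t_0\ge0$, a state $(-b,v_0,y_0)$. Let $(v_{n+1},y_{n+1})=\mathcal P(v_n,y_n)$, let $t_n$ be the corresponding times, and put
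$$z_n=y_n-y_{v_n}.$$
By Lemmas \ref{lem:sums} (iii) and \ref{lem:step} and by \eqref{eq:yv}, we have $z_0\in l^2_J$, $H(z_0)\le M+O(\be)$ and $|v_0-v_\circ|\lesssim v_\circ^{-1}$. We prove by induction that
\begin{equation}
\label{eq:ind}
z_n\in\cK,\qquad |v_n-v_\circ|\le\tfrac12.
\end{equation}

Assume \eqref{eq:ind} up to $n$. Let $(v(\sigma),y(\sigma))$ and $(\tilde v(\sigma),\tilde y(\sigma))$ be the solutions of \eqref{eq:sys} with data $(v_n,y_n)$ and $(v_n,y_{v_n})$, and let $z(\sigma)=y(\sigma)-\tilde y(\sigma)$. By Lemma \ref{lem:step}, $z(\sigma)$ stays within $O(\be)$ of $z_n$ in $l^\infty$, so $z(\sigma)\in l^2_J$. Likewise $z_{n+1}\in l^2_J$. Since $\delta v(-b)=0$, \eqref{eq:lip} gives
\begin{equation}
\label{eq:zW}
\|z(\sigma)\|_W\approx\|z_n\|_W,\qquad |v(\sigma)-\tilde v(\sigma)|\lesssim v_\circ^{-1}\|z_n\|_W.
\end{equation}
We write the equation for $z$ as a perturbation of the nonlinear lattice equation:
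$$\frac{dz}{d\sigma}=aF(z)+e,\qquad
e=a\bigl\{F(\tilde y+z)-F(\tilde y)-F(z)\bigr\}+\delta a\,F(\tilde y)+\delta G.$$
Since $\|\tilde y(\sigma)\|_X\lesssim\be$, Lemmas \ref{lem:sums} and \ref{lem:field} imply
$$\|e\|_{W^*}\lesssim\ep(\sigma)\|z_n\|_W.$$
By Lemma \ref{lem:virial}, every nondecreasing Lipschitz function $L(\sigma)$ therefore satisfies
\begin{equation}
\label{eq:dE}
\frac{d}{d\sigma}E_L(z)\le-\Bigl(C_1\frac{dL}{d\sigma}-C_2a\Bigr)\|z\|_{W,L}^2+C\ep(\sigma)\|z_n\|_W^2.
\end{equation}
Since $\la H'(z),F(z)\ra=0$, we also have
\begin{equation}
\label{eq:dH}
\Bigl|\frac{d}{d\sigma}H(z)\Bigr|\lesssim\ep(\sigma)\|z_n\|_W^2.
\end{equation}

At the end of the step, $\tilde v(1-b)=v_n$ and $S\tilde y(1-b)=y_{v_n}$. Hence $z_{n+1}-Sz(1-b)=y_{v_n}-y_{v_{n+1}}$, which is $O(\be\|z_n\|_W)$ in $X$ by \eqref{eq:yv} and \eqref{eq:zW}. By \eqref{eq:grad}, uniformly in $L$,
\begin{equation}
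\label{eq:jump}
|E_L(z_{n+1})-E_{L+1}(z(1-b))|+|H(z_{n+1})-H(z(1-b))|\lesssim\be\|z_n\|_W^2.
\end{equation}
Take $L=\sigma+b\in[0,1]$ in \eqref{eq:dE}. For large $v_\circ$, \eqref{eq:zW}--\eqref{eq:jump} give a constant $C_3>0$ such that
\begin{equation}
\label{eq:lyap}
E_0(z_{n+1})\le E_0(z_n)-C_3\|z_n\|_W^2,\qquad
|H(z_{n+1})-H(z_n)|\lesssim\be\|z_n\|_W^2.
\end{equation}
Summing and using \eqref{eq:coer}, we obtain
\begin{equation}
\label{eq:sum}
\sum_{k=0}^n\|z_k\|_W^2\lesssim\|z_0\|_{l^2}^2,\qquad H(z_{n+1})\le(1+O(\be))H(z_0).
\end{equation}
In particular $z_{n+1}\in\cK$.

Next, we control the speed. For the state $(-b,v,y)$, \eqref{eq:chart} gives
$H(u)=v^2/2+H(y)+\mathcal I(y)$, where
$$\mathcal I(y)=\sum_{I\cap\{-1,0\}\ne\emptyset}V_{|I|}(r(I))-\sum_{I\ni-1}V_{|I|}(\rho(I)).$$
These sums contain $O(m)$ intervals of length $m$, and the corresponding terms involve only $\rho_k$ with $|k|\le m$. On a bounded subset of $l^2_J$ we have $|r(I)|+|\rho(I)|\lesssim|I|^{1/2}$. Hence, by \eqref{eq:V},
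$$|\delta\mathcal I|\lesssim\sum_{m\ge1}m^{-\alpha-1/2}\sum_{|k|\le m}|\delta y_k|\lesssim N(\delta y),\qquad
N(f):=\sum_k\la k\ra^{1/2-\alpha}|f_k|.$$
As $\alpha>1$, we have $N(f)\lesssim\|f\|_{l^2}$.

Let $\mathcal E(v)=v^2/2+H(y_v)+\mathcal I(y_v)$, which is the energy of $U_{c(v)}$. By Lemma \ref{lem:sums} (iii) and \eqref{eq:yv},
\begin{gather}
\label{eq:energy}
H(u(0))=\mathcal E(v_k)+H(z_k)+O(N(z_k))\qquad(0\le k\le n+1),\\
\label{eq:mono}
\mathcal E(v)-\mathcal E(\tilde v)=(v_\circ+O(1))(v-\tilde v)\qquad(|v-v_\circ|,\,|\tilde v-v_\circ|\le1).
\end{gather}
Comparing $k=0$ with $k=n+1$, we find
\begin{equation}
\label{eq:vn}
|v_{n+1}-v_0|\lesssim\|z_0\|_{l^2}/v_\circ.
\end{equation}
This closes the induction. Since $t_{n+1}-t_n\approx v_\circ^{-1}$, the solution is global.

By \eqref{eq:sum}, $\|z_n\|_W\to0$. As $z_n$ is bounded in $l^2$, it follows that $N(z_n)\to0$. By \eqref{eq:lyap}, $H(z_n)$ converges to a limit in $[0,M_1]$. Now \eqref{eq:energy} and \eqref{eq:mono} show that $v_n$ converges to some $v_+$, and that $H(u(0))-\mathcal E(v_+)\in[0,M_1]$.

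To prove \eqref{eq:asym}, we regard $n$, $\sigma$ and $z$ as functions of $t\in[t_n,t_{n+1})$. Let $c_1=C_2/C_1$, $c_0=c_1+1$ and $L(t)=L_0+c_1t-n$. Then $dL/d\sigma=c_1a$, so the first term on the right of \eqref{eq:dE} vanishes. By \eqref{eq:dE} and \eqref{eq:jump}, for $t\ge t_k$,
$$E_{L(t)}(z(t))\le E_{L(t_k)}(z_k)+C\sum_{n\ge k}\|z_n\|_W^2.$$
The right hand side is as small as we please if we choose first $k$ and then $L_0$ large. For large $t$, the inequality $i+n\ge c_0t-2$ implies $i\ge L(t)$ and hence $\theta_i\ge\Theta(0)$. By \eqref{eq:coer},
\begin{equation}
\label{eq:cone}
\lim_{t\to\infty}\|z(t)\|_{l^2(i+n\ge c_0t-2)}=0.
\end{equation}

Let $a_+(\sigma)$ be the function $a$ along the solution of \eqref{eq:sys} with data $(v_+,y_{v_+})$. Put
$$\xi(t)=n+c_+\int_{-b}^{\sigma}a_+(\sigma')\,d\sigma'\qquad(t\ge t_0),$$
and $\xi(t)=0$ for $t<t_0$. This function is Lipschitz, because $c_+\int_{-b}^{1-b}a_+=1$ and $a\approx a_+$. The state $U_{c_+}(\cdot-\xi(t))$ has the same $n$ and $\sigma$ as $u(t)$. By \eqref{eq:lip} and \eqref{eq:yv}, its coordinates differ from $(\tilde v(\sigma),\tilde y(\sigma))$ by $O(|v_n-v_+|)$ in $\R\times X$. The convergence in \eqref{eq:asym} thus follows from \eqref{eq:chart}, \eqref{eq:zW}, \eqref{eq:cone} and the last assertion of Lemma \ref{lem:field}. Moreover, $\dot\xi=c_+a_+/a\to c_+$ by \eqref{eq:ah}.

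Finally, let $\sigma_0=-b$, so that $v_0=v_\circ$. By \eqref{eq:dH}, \eqref{eq:sum} and \eqref{eq:coer}, $\|z(t)\|_{l^2}\lesssim\|z_0\|_{l^2}$ for all $t\ge0$. Repeating the last comparison with $v'$ in place of $v_+$ and using \eqref{eq:vn}, we obtain \eqref{eq:orb2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix an admissible pair $(J,M)$ and the number $b$. For any given $\eta>0$, the waves of Proposition \ref{prop:fix} satisfy \eqref{eq:class} when $c$ is large. It remains to prove uniqueness for a suitable small $\eta$.

Let $U=(R,P)$ be a solitary wave of speed $c$ satisfying \eqref{eq:class}, and let $\varphi=P/c$. Write $T_j(t)=T(j-ct)$. The functions $R$, $\varphi$ and $T$ belong to $L^2(\R)$, so \eqref{eq:u} can be integrated to
\begin{gather*}
R(x)=-\int_x^{x+1}\varphi,\qquad c^2\varphi(x)=-\int_{x-1}^xT,\\
T(x)=\sum_{m\ge1}\sum_{l=0}^{m-1}V_m'\Bigl(-\int_{x-l}^{x-l+m}\varphi\Bigr).
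\end{gather*}
If $m\ge2$ and $\eta\le1/8$, the argument of $V_m'$ has modulus at most $(m(1+\eta))^{1/2}\le3m/4$. Thus only $V_1'$ can be large, and only on the set
$$Z=\{x:R(x)<-1+\eta\}.$$
Let $\psi=-c^{-2}V_1'(R)\mathbf 1_Z$, which is nonnegative for small $\eta$ by (H2). By \eqref{eq:V},
$$\varphi(x)=\int_{x-1}^x\psi+\varrho(x),\qquad
|\varrho(x)|\le C_\eta c^{-2}\int_\R\la x-x'\ra^{-\alpha}|\varphi(x')|\,dx'.$$
The last integral varies by at most a bounded factor on unit intervals. Hence
\begin{equation}
\label{eq:rem}
\sum_j\sup_{[j,j+1]}|\varrho|^2\le C_\eta c^{-4}\|\varphi\|_{L^2}^2.
\end{equation}
If $Z$ were empty, \eqref{eq:rem} would give $U=0$ for large $c$. So $Z\ne\emptyset$.

Let $x_1,x_2\in Z$ and $d=\min\{|x_1-x_2|,1\}$. Testing $\varphi$ against $\mathbf 1_{[x_1,x_1+1]}+\mathbf 1_{[x_2,x_2+1]}$, we get $4(1-\eta)^2\le(1+\eta)(4-2d)$, and so $d\le6\eta$. After a translation, we may assume $Z\subset[0,6\eta]$ with $6\eta<1/2$. We have
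$$-R(x)=\int\max\{1-|x-x'|,0\}\,\psi(x')\,dx'+\int_x^{x+1}\varrho.$$
At a point of $Z$ the left hand side lies in $(1-\eta,1)$. Hence $\int\psi=1+O(\eta)$, provided $c$ is large depending on $\eta$.

Consider the state $u(0)=U(\cdot+\frac12)$. The preceding formulas give
$$p_0=c(1+O(\eta)),\qquad r_{-1}=-\tfrac12+O(\eta),\qquad r_0=-\tfrac12+O(\eta).$$
By \eqref{eq:rem}, the remaining entries have $l^2$-norm at most $C_\eta/c$. Deleting the particle $0$ therefore leaves a chain $y$ with $\|y\|_{l^2}=O(\eta)$. We fix $\eta$ so small that $y\in l^2_J$, $H(y)\le M$, and both gaps adjacent to the particle $0$ exceed $b$. We then take $c_*>c_0$ large. For $c>c_*$, Proposition \ref{prop:conv} applies, and \eqref{eq:asym} at the times $t=n/c$ gives
$$U\bigl(j+\tfrac12\bigr)-U_{c_+}\bigl(j+n-\xi(n/c)\bigr)\to0\quad\text{as $n\to\infty$, for every $j$.}$$
Since $u(0)\ne0$ and $U_{c_+}$ decays, the sequence $\xi(n/c)-n$ is bounded. As $\xi(t)/t\to c_+$, this forces $c_+=c$. Passing to a subsequence, we find $u(0)=U_c(\cdot-\xi_*)$ for some $\xi_*$. By uniqueness for the Cauchy problem, $U$ is a translate of $U_c$.
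\end{proof}

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}
\label{sec:4}
Both theorems follow by checking the hypotheses of Proposition \ref{prop:conv}.

\begin{proof}[Proof of Theorem \ref{thm:2}]
We keep $(J,M)$, $b$ and $c_0$ from the proof of Theorem \ref{thm:1}, with $c_*$ large, and write $c=c(v')$. In this proof constants may depend on $c$.

After a shift of the index, the solution $U_c(\cdot-\xi_0-ct)$ passes through the state $(-b,v',y_{v'})$ at some time in $[1/c,2/c]$. There it crosses the hyperplane $r_0=b-1$ transversally. The flow of \eqref{eq:u} is of class $C^1$. Hence for small $\delta$, the solution $u$ stays within $O(\delta_0)$ of the wave until it crosses the same hyperplane at a nearby time. By \eqref{eq:chart}, it does so in a state $(-b,v_\circ,y)$ with
$$|v_\circ-v'|+\|y-y_{v'}\|_{l^2}=O(\delta_0).$$
By \eqref{eq:yv}, we have $y\in l^2_J$, $H(y)\le M$ and $\|y-y_{v_\circ}\|_{l^2}=O(\delta_0)$. Proposition \ref{prop:conv} and \eqref{eq:cv} now give \eqref{eq:orb} and \eqref{eq:asym}. A bounded shift of the origin of $j$ and $t$ is harmless here, since \eqref{eq:cone} holds with any constant in place of $2$. Finally, $c_+>c_*$ if $\delta$ is small.
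\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Now $V_m\ge0$ for all $m$, (H3) holds, and $V_1(s)\to\infty$ as $s\downarrow-1$ and as $s\to\infty$. Thus $H(u^0)\le M_0$ confines all $r_j$ to a compact interval $J_0\subset(-1,\infty)$ and bounds $\|u^0\|_{l^2}$, both in terms of $M_0$.

Deleting the particle $0$ replaces $r_{-1}$ and $r_0$ by the single entry $1+r_{-1}+r_0$. The resulting chain $y$ has its entries $\rho_i$ in a compact subinterval of $(-1,\infty)$ and satisfies $H(y)\le M$, where the subinterval and $M$ depend only on $M_0$. For every $J$ we have $\kappa=0<\mu$, and $M_J\to\infty$ as $J$ exhausts $(-1,\infty)$. So we can choose $J\supset J_0$ such that $y\in l^2_J$ and $(J,M)$ is admissible.

Choose $b$ for this $J$. The particle $0$ is then at distance more than $b$ from its neighbors, and Proposition \ref{prop:conv} applies with $v_\circ=v$ when $v$ is large. The limiting wave is the one given by Proposition \ref{prop:fix} for the present $J$ and $b$. For large $v$, it has speed $c_+=(1+O(\be))v>c_*$ and satisfies \eqref{eq:class}. By Theorem \ref{thm:1}, it is a translate of $U_{c_+}$. This completes the proof.
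\end{proof}

\end{document}
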